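# Invertibility of unitary and orthogonal perturbations: a proof by one reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudelson and Vershynin proved that a fixed matrix plus a Haar unitary matrix is well invertible with high probability. They proved the same for Haar orthogonal matrices, provided the fixed matrix is not close to orthogonal. We give a short elementary proof of both theorems, using the Sherman–Morrison formula for one reflection and a small-ball bound for quadratic forms. The proof gives the optimal unitary bound and removes the norm hypothesis from the orthogonal theorem. A supplement gives the optimal orthogonal bound.

## 1. Introduction

Throughout, $n\ge2$ and $D$ is a fixed complex $n\times n$ matrix. We write $s_{\min}$ for the smallest singular value and $\|\cdot\|$ for the Euclidean or operator norm. The letters $C,c$ denote positive absolute constants. For $\delta\in(0,1)$, consider two hypotheses.

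- **(R)** $D$ is real and $\|D-V\|\ge\delta$ for all $V\in O(n)$.
- **(C)** $D=\operatorname{diag}(d_1,\dots,d_n)$ with $d_i\in\mathbb C$ and $\max_{i,j}|d_i^2-d_j^2|\ge\delta$.

### Previous results

**Theorem** (Rudelson–Vershynin [RV, Theorems 1.1–1.3]). *Let $t>0$. If $U$ is Haar distributed on $U(n)$, then*
$$\mathbb P\{s_{\min}(D+U)\le t\}\le t^cn^C .$$
*If $U$ is Haar distributed on $O(n)$, $D$ satisfies (R) or (C), and $\|D\|\le K$ with $K\ge1$, then*
$$\mathbb P\{s_{\min}(D+U)\le t\}\le t^c(Kn/\delta)^C .$$

The proof in [RV] combines random rotations with small Gaussian perturbations in the Lie algebra, and splits into cases according to the invertibility of minors. The orthogonal case also needs a separate theorem in dimensions 2 and 3, proved with Remez-type inequalities. The authors suggest that the hypothesis $\|D\|\le K$ might be removable.

Rudelson's notes [Ru] present the unitary case by the same method and ask for the optimal bound. Later work, such as [HZ], uses the theorem as a black box. I know of no other proof.

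### What is new

Define
$$\rho(D)=\max_{v\in\mathbb C^n,\ \|v\|=1}\frac{|v^{\mathsf T}(I-D^{\mathsf T}D)v|}{(1+\|Dv\|)^2}.$$
This is a continuous function of $D$ with values in $[0,1]$. It vanishes exactly when $D^{\mathsf T}D=I$.

**Theorem 1.** *Let $D$ be any complex $n\times n$ matrix and let $t>0$.*

*(a) If $U$ is Haar distributed on $U(n)$, then*
$$\mathbb P\{s_{\min}(D+U)\le t\}\le 64\,nt .$$

*(b) If $U$ is Haar distributed on $O(n)$ and $\rho(D)>0$, then*
$$\mathbb P\{s_{\min}(D+U)\le t\}\le 512\,n\sqrt{t/\rho(D)} .$$

**Theorem 1 implies the full Rudelson–Vershynin theorem.** In the unitary case, $64nt\le tn^7$.

Under (R), the singular value decomposition and Haar invariance let us replace $D$ by the diagonal matrix of its singular values. One of these differs from $1$ by at least $\delta$. So under either (R) or (C), we may take $D$ diagonal with an entry $d$ such that $\alpha:=|1-d^2|\ge\delta/2$. Since $(1+|d|)^2\le2+2|d|^2\le4+2\alpha$, the corresponding coordinate vector gives
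$$\rho(D)\ \ge\ \kappa:=\frac{|1-d^2|}{(1+|d|)^2}\ \ge\ \frac{\alpha}{4+2\alpha}\ \ge\ \frac\delta{10}.\tag{1}$$
The bound in (b) is therefore at most $2^{11}n\sqrt{t/\delta}\le t^{1/2}(n/\delta)^{12}$, with no assumption on $\|D\|$.

Part (b) also covers non-diagonal complex matrices, which [RV] treats only for $n=2,3$.

Sections 2–4 contain the whole proof of Theorem 1. It needs no Lie algebra perturbation, no case analysis of minors, no separate low-dimensional argument and no Remez inequality.

The main new idea concerns the orthogonal case and the Cayley transform $H=(U+D)^{-1}(U-D)$. Composing $U$ with the reflection in a unit vector $x$ replaces $x^{\mathsf T}Hx$ by its reciprocal. So this number is large exactly as often as it is small. For random $x$ it is rarely small, because the symmetric part of $H$ always has norm at least $\rho(D)$.

Section 5 is a supplement, not needed for the Rudelson–Vershynin theorem. It improves the bound under (R) or (C) to $C\sqrt{nt/\delta}$, and shows that this bound and Theorem 1(a) are optimal up to constants.

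**Borrowed ideas.** Inserting a random phase in one direction is the "global perturbation" of [RV]. Bounding resolvent entries by averaging over perturbations of rank one or two is standard for random operators [AM, J], and is used for invertibility in [FV]. Estimating the norm of an inverse by testing on a random vector comes from [SST] and [APSSS]. Lemma 2 is an elementary relative of the Carbery–Wright inequality [CW]. No result from these papers is assumed.

## 2. Elementary tools

### 2.1. Two small-ball bounds

If $z$ is uniform on the unit circle, $\zeta\in\mathbb C$ and $0<\tau<1$, then
$$\mathbb P\{|z-\zeta|\le\tau\}\le\frac{\arcsin\tau}{\pi}\le\frac\tau2.\tag{2}$$
Indeed, the set of such $z$ is empty or is a minor arc whose chord has length at most $2\tau$.

For a complex-valued quadratic form $q$ on $\mathbb R^m$, put $\|q\|=\max_{\|x\|=1}|q(x)|$.

**Lemma 2.** *Let $\xi$ be uniform on the unit sphere of $\mathbb R^m$, where $m\ge2$. For $q\ne0$ and $\varepsilon>0$,*
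$$\mathbb P\{|q(\xi)|\le\varepsilon\|q\|\}\le2\sqrt{m\varepsilon}.\tag{3}$$
*Consequently, if $q$ is random and independent of $\xi$, then for $L>0$,*
$$\mathbb P\{\|q\|\ge L\}\le2\,\mathbb P\{|q(\xi)|\ge L/(16m)\}.\tag{4}$$

*Proof.* We may assume $\varepsilon\le1/3$, since otherwise (3) is trivial. Divide $q$ by its value at a point of the sphere where $|q|$ is largest. Then $\|q\|=1$, and in suitable orthonormal coordinates
$$\operatorname{Re}q(x)=x_1^2+\sum_{i\ge2}\lambda_ix_i^2,\qquad|\lambda_i|\le1 .$$

Write $\xi=\gamma/\|\gamma\|$ with $\gamma$ standard Gaussian, and condition on $\gamma_2,\dots,\gamma_m$. Put $r=(\sum_{i\ge2}\gamma_i^2)^{1/2}$ and $\beta=\sum_{i\ge2}\lambda_i\gamma_i^2$, so that $|\beta|\le r^2$. If $|q(\xi)|\le\varepsilon$, then
$$|\gamma_1^2+\beta|\le\varepsilon(\gamma_1^2+r^2).$$
This forces $\gamma_1^2\le2r^2$, and hence $|\gamma_1^2+\beta|\le3\varepsilon r^2$. So $|\gamma_1|$ lies in a fixed interval of length at most $r\sqrt{6\varepsilon}$. The density of $|\gamma_1|$ is at most $\sqrt{2/\pi}$, so the conditional probability is at most $2r\sqrt\varepsilon$. Since $\mathbb E\,r\le\sqrt m$, this proves (3).

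For (4), condition on $q$ and take $\varepsilon=1/(16m)$ in (3). ∎

We use the lemma for three forms built from a complex matrix $A$:

- **(i)** $q(x)=x^*Ax$ on $\mathbb C^n=\mathbb R^{2n}$, for which $\|q\|\ge\|A\|/2$;
- **(ii)** $q(x)=x^{\mathsf T}Ax$ on $\mathbb R^n$, for which $\|q\|\ge\|A+A^{\mathsf T}\|/4$;
- **(iii)** $q(a,b)=a^{\mathsf T}Ab$ on $\mathbb R^n\times\mathbb R^n=\mathbb R^{2n}$, for which $\|q\|\ge\|A\|/4$.

For (i), split $A$ into its Hermitian and skew-Hermitian parts. For (ii) and (iii), split it into its real and imaginary parts.

### 2.2. We may assume that $D+U$ is almost surely invertible

For each $U$, the polynomial $s\mapsto\det(sD+U)$ is nonzero at $0$, so it has finitely many roots. By Fubini's theorem, there are real $s_k\to1$ such that $s_kD+U$ is almost surely invertible. Moreover,
$$s_{\min}(s_kD+U)\le s_{\min}(D+U)+|s_k-1|\,\|D\|.$$
The bounds in Theorem 1 are continuous in $(D,t)$, so it suffices to prove them for the matrices $s_kD$.

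### 2.3. The effect of one reflection

Write $A_{xy}=x^*Ay$, and set
$$G=G(U)=(D+U)^{-1}U,\qquad\text{so that}\qquad\|G\|=1/s_{\min}(D+U).$$
For a unit vector $x$ and $|z|=1$, let $R=I+(z-1)xx^*$. Then
$$D+UR=(D+U)\big(I+(z-1)Gxx^*\big).$$
When $D+U$ and $D+UR$ are invertible, the Sherman–Morrison formula gives
$$G':=G(UR)=\Big(G-\frac{(z-1)\,Gxx^*G}{1+(z-1)G_{xx}}\Big)R .$$
Since $Rx=zx$ and $Ry=y$ for $y\perp x$, we get
$$G'_{xx}=\frac{z\,G_{xx}}{1+(z-1)G_{xx}},\qquad G'_{yy}=G_{yy}-\frac{(z-1)\,G_{yx}G_{xy}}{1+(z-1)G_{xx}}.\tag{5}$$

## 3. The unitary case

Let $x$ be uniform on the unit sphere of $\mathbb C^n$ and $z$ uniform on the unit circle, with $U,x,z$ independent. Given $x$ and $z$, the matrix $UR$ is Haar distributed. So $G'_{xx}$ has the same law as $G_{xx}$.

Now condition on $U$ and $x$. By (5), either $G_{xx}=G'_{xx}=0$, or
$$|G'_{xx}|=\frac1{|z-\zeta|},\qquad\text{where }\zeta=1-\frac1{G_{xx}}.$$
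Thus (2) gives $\mathbb P\{|G_{xx}|\ge1/\tau\}\le\tau/2$ for $0<\tau<1$.

We may assume $64nt<1$. By (4) applied to the form (i),
$$\mathbb P\{\|G\|\ge1/t\}\le2\,\mathbb P\Big\{|G_{xx}|\ge\frac1{64nt}\Big\}\le64nt .$$
This proves Theorem 1(a). ∎

## 4. The orthogonal case

Put $\rho=\rho(D)$ and $H=H(U)=2G-I$. For real orthonormal vectors $x,y$, let $F_x=I-2xx^{\mathsf T}$ and $H'=H(UF_x)$. With $z=-1$, formula (5) becomes
$$H'_{xx}=\frac1{H_{xx}},\qquad H'_{yy}=H_{yy}-\frac{H_{xy}H_{yx}}{H_{xx}}.\tag{6}$$

**Step 1: the symmetric part of $H$ is never small.** Let $M=U^{\mathsf T}D$. Then $G=(I+M)^{-1}$, so
$$H(v+Mv)=v-Mv\qquad(v\in\mathbb C^n).\tag{7}$$
Take a unit vector $v$ and put $w=v+Mv$. Then $\|w\|\le1+\|Dv\|$ and
$$w^{\mathsf T}Hw=(v+Mv)^{\mathsf T}(v-Mv)=v^{\mathsf T}(I-D^{\mathsf T}D)v .$$
Since $|w^{\mathsf T}Hw|\le\frac12\|H+H^{\mathsf T}\|\,\|w\|^2$, it follows that $\|H+H^{\mathsf T}\|\ge2\rho$. By (ii), the form $x\mapsto H_{xx}$ on $\mathbb R^n$ has norm at least $\rho/2$.

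**Step 2: diagonal entries are rarely large.** Let $x$ be uniform on the unit sphere of $\mathbb R^n$ and independent of $U$. Given $x$, the matrix $UF_x$ is Haar distributed. By (6), $H_{xx}$ and $1/H_{xx}$ therefore have the same law. Apply (3) conditionally on $U$, using Step 1. For every $L>0$,
$$\mathbb P\{|H_{xx}|\ge L\}=\mathbb P\{|H_{xx}|\le1/L\}\le\sqrt{\frac{8n}{\rho L}}.\tag{8}$$

**Step 3: diagonal entries control the others.** Let $(a,b)$ be uniform on the unit sphere of $\mathbb R^n\times\mathbb R^n$ and independent of $U$. Apply Gram–Schmidt to $a,b$ to get $x,y$, and put $u=(x+y)/\sqrt2$.

By rotation invariance, each of $x,y,u$ is uniform on the unit sphere of $\mathbb R^n$. Each of $U$ and $UF_x$ is Haar distributed and independent of $(a,b)$. So (8) applies to each of the four numbers
$$H_{xx},\quad H_{yy},\quad H_{uu},\quad H'_{yy}.$$
Suppose all four have modulus less than $L$. By bilinearity and (6),
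$$|H_{xy}+H_{yx}|=|2H_{uu}-H_{xx}-H_{yy}|<4L,$$
$$|H_{xy}H_{yx}|=|H_{xx}|\,|H_{yy}-H'_{yy}|<2L^2 .$$
The smaller of $|H_{xy}|$ and $|H_{yx}|$ is thus less than $2L$, and the larger is less than $6L$. Hence the $2\times2$ matrix with entries $H_{xx},H_{xy},H_{yx},H_{yy}$ has norm less than $7L$.

The vectors $a,b$ lie in the span of $x,y$, and $\|a\|\|b\|\le1/2$. So $|H_{ab}|<4L$. By a union bound,
$$\mathbb P\{|H_{ab}|\ge4L\}\le4\sqrt{\frac{8n}{\rho L}}.\tag{9}$$

**Step 4: conclusion.** Since $\rho\le1$, we may assume $t\le1$. Then $s_{\min}(D+U)\le t$ implies $\|H\|\ge2/t-1\ge1/t$. Apply (4) to the form (iii), and then (9) with $L=1/(512nt)$:
$$\mathbb P\{\|H\|\ge1/t\}\le2\,\mathbb P\Big\{|H_{ab}|\ge\frac1{128nt}\Big\}\le512\,n\sqrt{t/\rho}.$$
This proves Theorem 1(b), and completes the proof of the Rudelson–Vershynin theorem. ∎

## 5. Supplement: optimal bounds

**Theorem 3.** *If $U$ is Haar distributed on $O(n)$ and $D$ satisfies (R) or (C), then for all $t>0$,*
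$$\mathbb P\{s_{\min}(D+U)\le t\}\le C\sqrt{nt/\delta}.$$

*Proof.* As in (1), we may take $D$ diagonal, with $De=de$ for a coordinate vector $e$ and $\delta/10\le\kappa\le1$. We prove the bound $C\sqrt{nt/\kappa}$. As in §2.2, we may assume that $f(U):=\det(D+U)$ is almost surely nonzero. Put $W=H-H^{\mathsf T}$ and fix $\tau\in(0,1)$.

*Rotating one plane.* Fix a plane $E\subset\mathbb R^n$. Let $R_\theta$ rotate $E$ by the angle $\theta$ and fix $E^\perp$ pointwise. Then
$$R_\theta=I+(e^{i\theta}-1)P+(e^{-i\theta}-1)\overline P$$
for a complex projection $P$ of rank one. The determinant is affine along rank-one directions. So $f(UR_\theta)=e^{-i\theta}p_U(e^{i\theta})$ for a polynomial $p_U$ of degree at most 2.

Replacing $U$ by $UR_\theta$ multiplies the roots of $p_U$ by $e^{-i\theta}$. Take $\theta$ uniform and use (2) and Haar invariance. With probability at least $1-\tau$, every root $\zeta$ of $p_U$ satisfies $|1-\zeta|>\tau$. On this event, the function
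$$\varphi(\theta):=\frac{f(UR_\theta)}{f(U)}=e^{-i\theta}\prod_\zeta\Big(1+\frac{e^{i\theta}-1}{1-\zeta}\Big)$$
satisfies
$$|\varphi'(0)|\le3/\tau,\qquad\max_\theta|\varphi(\theta)|\le9/\tau^2.\tag{10}$$

We also have $\varphi(\theta)=\det(I+G(R_\theta-I))$. For an orthonormal basis $x,y$ of $E$, this gives $\varphi'(0)=\pm W_{xy}/2$ and $\varphi(\pi)=H_{xx}H_{yy}-H_{xy}H_{yx}$. So on the same event,
$$|W_{xy}|\le6/\tau,\qquad|H_{xx}H_{yy}-H_{xy}H_{yx}|\le9/\tau^2.\tag{11}$$
These bounds extend to all unit vectors $x,y\in E$. The left sides are then multiplied by the sine of the angle between $x$ and $y$, and by its square, respectively.

*Three applications.* Let $x$ be uniform on the unit sphere of $\mathbb R^n$ and independent of $U$. Put $u=U^{\mathsf T}e$. Each of the following statements holds with probability at least $1-\tau$.

1. $|W_{xe}|\le6/\tau$ and $|H_{xx}H_{ee}-H_{xe}H_{ex}|\le9/\tau^2$. This is (11) for $E=\operatorname{span}(x,e)$.

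2. $|H_{xx}|\le9\tau^{-2}|H_{ee}|$. To see this, apply (10) to $UF_e$ and the same plane. The matrix $F_eF_x$ is a rotation of that plane, and $f(UF_v)=-H_{vv}f(U)$ for real unit vectors $v$.

3. $|W_{xu}|\le6/\tau$. Since $D^{\mathsf T}=D$, we have $H(U^{\mathsf T})=UH^{\mathsf T}U^{\mathsf T}$. The vector $Ux$ is uniform and independent of $U$. So the claim is (11) for the matrix $U^{\mathsf T}$ and the vectors $Ux,e$.

*Combining them.* Apply (7) with $v=e$, first for $U$ and then for $U^{\mathsf T}$. This gives
$$H(e+du)=e-du,\qquad H^{\mathsf T}(u+de)=u-de .$$
Subtracting $d$ times the second identity from the first, we get
$$(1-d^2)He=(1+d^2)e-2du-d^2We-d\,Wu .$$
Suppose statements 1–3 hold. Multiplying by $x^{\mathsf T}$ gives $\kappa|H_{xe}|\le1+6/\tau\le7/\tau$. Statement 1 then gives $\kappa|H_{ex}|\le13/\tau$ and $|H_{xx}H_{ee}|\le100/(\kappa\tau)^2$. By statement 2, $|H_{xx}|^2\le900/(\kappa^2\tau^4)$. Thus
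$$\mathbb P\{|H_{xx}|>30/(\kappa\tau^2)\}\le3\tau .$$

By (4) and (ii), $\|H+H^{\mathsf T}\|\le Cn/(\kappa\tau^2)$ outside an event of probability at most $6\tau$. By (4), (iii) and (11), $\|W\|\le Cn/\tau$ outside an event of probability at most $2\tau$. Hence, for an absolute constant $C_1$,
$$\mathbb P\{\|G\|\ge C_1n/(\kappa\tau^2)\}\le8\tau .$$
This also holds trivially for $\tau\ge1$. Take $\tau=\sqrt{C_1nt/\kappa}$. ∎

**Proposition 4.** *Theorems 1(a) and 3 are optimal up to absolute constants.*

*(a) For $D=I$ and $U$ Haar distributed on $U(n)$,*
$$\mathbb P\{s_{\min}(D+U)\le t\}\ge c\min(1,nt).$$

*(b) The matrix $D=\operatorname{diag}(1+\delta,1,\dots,1)$ satisfies both (R) and (C). For $U$ Haar distributed on $O(n)$,*
$$\mathbb P\{s_{\min}(D+U)\le t\}\ge c\min\big(1,\sqrt{nt/\delta}\big).$$

*Proof.* (a) We may assume $t\le2$. Let $N$ count the eigenvalues of $U$ within distance $t$ of $-1$. The event in question is $\{N\ge1\}$.

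The eigenvalues form a determinantal process with Hermitian kernel $\sum_{k=0}^{n-1}(z\bar w)^k$, relative to the uniform probability measure on the circle [M, Chapter 3]. So $\mu:=\mathbb EN\ge nt/\pi$ and $\mathbb E[N(N-1)]\le\mu^2$. By Cauchy–Schwarz, $\mathbb P\{N\ge1\}\ge\mu/(1+\mu)$.

(b) Condition on $\det U=-1$, which has probability $1/2$. Then $-1$ is an eigenvalue of $U$. Choose a real unit vector $v$ uniformly in $\ker(I+U)$. By conjugation invariance, $v$ is uniform on the unit sphere of $\mathbb R^n$.

We claim that $s_{\min}(D+U)\le2\delta v_1^2$. This is clear if $D+U$ is singular. Otherwise, solve $(D+U)w=v$. Multiplying by $v^{\mathsf T}$ gives $\delta v_1w_1=1$. Also $\|w\|=\|Uw\|=\|v-Dw\|$, so
$$4\|w\|\ge2v^{\mathsf T}Dw=1+\|Dw\|^2-\|w\|^2\ge2\delta w_1^2=\frac2{\delta v_1^2}.$$
Since $s_{\min}(D+U)\le1/\|w\|$, the claim follows.

Finally, a coordinate of a uniform unit vector satisfies $\mathbb P\{|v_1|\le s\}\ge c\min(1,s\sqrt n)$. Take $s=\sqrt{t/(2\delta)}$. ∎

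## References

[AM] M. Aizenman and S. Molchanov, *Localization at large disorder and at extreme energies: an elementary derivation*, Comm. Math. Phys. 157 (1993), 245–278.

[APSSS] M. Aizenman, R. Peled, J. Schenker, M. Shamis and S. Sodin, *Matrix regularizing effects of Gaussian perturbations*, arXiv:1509.01799.

[CW] A. Carbery and J. Wright, *Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$*, Math. Res. Lett. 8 (2001), 233–248.

[FV] B. Farrell and R. Vershynin, *Smoothed analysis of symmetric random matrices with continuous distributions*, Proc. Amer. Math. Soc. 144 (2016), 2257–2261.

[HZ] C.-W. Ho and P. Zhong, *Deformed single ring theorems*, arXiv:2210.11147.

[J] A. Joye, *Fractional moment estimates for random unitary operators*, Lett. Math. Phys. 72 (2005), 51–64.

[M] E. Meckes, *The Random Matrix Theory of the Classical Compact Groups*, Cambridge University Press, 2019.

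[Ru] M. Rudelson, *Recent developments in non-asymptotic theory of random matrices*, arXiv:1301.2382.

[RV] M. Rudelson and R. Vershynin, *Invertibility of random matrices: unitary and orthogonal perturbations*, J. Amer. Math. Soc. 27 (2014), 293–338; arXiv:1206.5180.

[SST] A. Sankar, D. Spielman and S.-H. Teng, *Smoothed analysis of the condition numbers and growth factors of matrices*, SIAM J. Matrix Anal. Appl. 28 (2006), 446–476.
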